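# A short proof of the Rohwedder–Zenklusen theorem on submodular Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohwedder and Zenklusen showed that a Markov decision process with horizon $H$ and monotone submodular reward has an $O(\log H)$-approximate policy that remembers $O(\log H)$ vertices and is computable in quasi-polynomial time. They also gave an $O(H^\varepsilon)$-approximate policy that remembers $O(1/\varepsilon)$ vertices and is computable in polynomial time. We give a short, elementary proof. It uses no Sherali–Adams relaxation, recursive rounding or ellipsoid method, and its only optimization subroutine is backward induction for additive rewards. The same argument proves their theorem on submodular orienteering. It also improves the quasi-polynomial-time ratio for Markov decision processes to $O(\log H/\log\log H)$.

## 1. Introduction

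### The problems

Let $G$ be a directed graph on $n$ vertices with layers $V_0=\{s\},V_1,\dots,V_H$, in which every arc goes from one layer to the next. A *trajectory* is a path $(v_0,\dots,v_H)$. Its reward is $f(\{v_0,\dots,v_H\})$, where $f$ is a nonnegative monotone submodular function given by a value oracle. We identify paths with their vertex sets.

In a *submodular Markov decision process (MDP)*, every vertex outside $V_H$ has an outgoing arc and is of one of two kinds:

- At a *chance vertex* $v$, the next vertex is drawn from a given distribution $p(v,\cdot)$.
- At a *decision vertex*, a *policy* chooses the next vertex, possibly at random and using the whole history.

Let $\mathrm{OPT}$ be the largest expected reward of a policy.

The usual model with states $S$, actions $A$ and horizon $h$ is a special case, with $H=2h$ and $n=O(|S||A|h)$. The chance vertex $s$ draws the initial state. There is a decision vertex for each (time, state) and a chance vertex for each (time, state, action). The reward of a vertex set is the reward of the states and actions it mentions, which is again monotone submodular.

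In *submodular orienteering*, we are given an arbitrary directed graph on $n$ vertices, a function $f$ as above, nonnegative integer arc lengths $w$, a budget $C$, and vertices $s,s'$ at distance at most $C$. Here $\mathrm{OPT}$ is the largest reward of an $s$–$s'$ walk of length at most $C$.

### Previous results

Chekuri and Pál [CP] gave a logarithmic approximation for submodular orienteering in quasi-polynomial time. Submodular MDPs were introduced in [W+, PMZK], and Wang et al. [W+] obtained ratio $O(H)$.

Rohwedder and Zenklusen [RZ] proved the following two theorems, where $\langle\cdot\rangle$ denotes encoding size.

- **MDPs** [RZ, Theorem 2]. A randomized $O(\log H)$-approximate policy can be computed in time $n^{O(\log H)}\langle p\rangle^{O(1)}$. For every $\varepsilon>0$, an $O(H^\varepsilon)$-approximate one can be computed in time $n^{O(1/\varepsilon)}\langle p\rangle^{O(1)}$. Each decision depends on $O(\log H)$, respectively $O(1/\varepsilon)$, vertices of the trajectory.
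- **Orienteering** [RZ, Theorem 1]. An LP-based algorithm finds a random walk of expected length at most $C$. Its expected reward is $\Omega(\mathrm{OPT}/\log n)$ in time $n^{O(\log n)}\langle w\rangle^{O(1)}$, or $\Omega(\mathrm{OPT}/n^\varepsilon)$ in time $n^{O(1/\varepsilon)}\langle w\rangle^{O(1)}$.

For orienteering, [RZ, Appendix A] also contains a combinatorial algorithm due to Fischer and Rohwedder. Rohwedder [R] has since obtained ratio $2^{O(\sqrt{\log n\log\log n})}$ in polynomial time. Both results concern the deterministic problem. We know of no proof of the MDP theorem other than the original one.

### Results

**Theorem 1.** *Let $r,c$ be positive integers with $\binom{r+c}{r}>H$. Given a submodular MDP, a randomized algorithm computes in time $n^{O(r)}\langle p\rangle^{O(1)}$ a randomized policy, each of whose decisions depends on at most $r$ vertices of the trajectory so far. With probability at least $1-2^{-n}$, the policy has expected reward at least $\mathrm{OPT}/(12c)$.*

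**Theorem 2.** *Let $r,c$ be positive integers with $\binom{r+c}{r}>n$. Given an instance of submodular orienteering, an LP-based algorithm computes in time $n^{O(r)}\langle w\rangle^{O(1)}$ an $s$–$s'$ walk $W$ with $\mathbb E f(W)\ge \mathrm{OPT}/(24c)$ and $\mathbb E\,w(W)\le C$.*

As in [RZ], time is measured on a word RAM whose words hold any input value or value of $f$, and we may sample from explicitly given rational distributions.

Since $\binom{r+c}{r}\ge\max\{(1+c/r)^r,(1+r/c)^c\}$, the following choices are admissible. Logarithms have base 2, and we take $0<\varepsilon\le1$ and, in the last row, $H\ge4$.

| memory $r$ | $c$ | approximation ratio |
|---|---|---|
| $\lceil\log(H+1)\rceil$ | $r$ | $O(\log H)$ |
| $\lceil1/\varepsilon\rceil$ | $r\lceil H^\varepsilon\rceil$ | $O(H^\varepsilon/\varepsilon)$ |
| $c\lceil\log H\rceil$ | $\lceil\log H/\log\log H\rceil$ | $O(\log H/\log\log H)$ |

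The first two rows, with $H=n$ for orienteering, give both theorems of [RZ] in full. As in that paper, the factor $1/\varepsilon$ is absorbed by rescaling $\varepsilon$. The third row also takes quasi-polynomial time and appears to be new for MDPs. We have not optimized constants or exponents.

### What is new in the proof

We keep two ideas of [RZ]: the policy remembers a few checkpoints, and $f$ is bounded above by a random linear function built from sampled prefixes. We replace all three parts of their argument.

| In [RZ] | Here |
|---|---|
| A Sherali–Adams-type relaxation, conditioning, recursive rounding, and a proof that the rounding is a policy (Lemmas 3, 4, 10–13) | Ordinary flows, whose random walks are already policies (Section 2) |
| A recursively built linear bound, analysed by induction with changing submodular functions (Lemma 5) | One formula and two telescoping sums (Section 3) |
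| Round-or-cut with the ellipsoid method, an initial bound from Cramer's rule, and binary search (Lemmas 7–9) | One loop with a quadratic potential (Section 4) |

The main new step is formula (2) below. The proof of Theorem 1 is self-contained. Theorem 2 additionally uses polynomial-time linear programming.

## 2. Stacks and flows

Fix a layered graph $G$ and parameters with $\binom{r+c}{r}>H$. A parameter larger than $H$ may be lowered to $H$, so assume $r,c\le H$.

We also assume $f(\{s\})=0$. Replacing $f(U)$ by $f(U\cup\{s\})-f(\{s\})$ lowers the reward of every trajectory by the same nonnegative constant, and adding it back preserves approximation guarantees.

We first arrange the times in a tree. It is the tree underlying Griewank's binomial checkpointing [Gr].

**Lemma 3.** *There is a tree on $\{0,\dots,H\}$ with root $0$ and depth at most $r$ such that, writing $t^-$ for the parent of $t\ge1$:*

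1. *$t^-$ is $t-1$ or an ancestor of $t-1$;*
2. *every integer lies in at most $c$ of the intervals $(t^-,t]$.*

*Proof.* We build such a tree $\mathcal T(r,c)$ with $\binom{r+c}{r}$ nodes and keep its first $H+1$ nodes. If $r=0$ or $c=0$, take a single node. Otherwise, list the nodes of $\mathcal T(r,c-1)$, then those of $\mathcal T(r-1,c)$, and make the second root a child of the first. Pascal's rule gives the size. The depth bound and property 1 follow by induction. Property 2 holds because the one new interval meets no interval of the second tree. ∎

Following this recursion computes each $t^-$ in at most $r+c$ steps.

**Stacks.** The *stack* of a path $(v_0=s,\dots,v_t)$ consists of its vertices at time $t$ and at the ancestors of $t$:
$$m_t=\{v_t,\ v_{t^-},\ v_{(t^-)^-},\ \dots,\ v_0\}.$$
Its *top* is $v_t$ and its *time* is $t$. For a stack $m\ne\{s\}$, let $m^-$ be $m$ with its top removed. Thus $m_t^-=m_{t^-}$ along every path.

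By property 1, the stack can be maintained without any other memory:
$$m_t=\bigl(m_{t-1}\cap(V_0\cup\dots\cup V_{t^-})\bigr)\cup\{v_t\}.\tag{1}$$

The *stack graph* has the stacks as its nodes. For each stack $m$ and each arc of $G$ leaving its top, it has an arc from $m$ to the updated stack given by (1). A stack has at most $r$ vertices besides $s$, so there are at most $n^r$ nodes and $n^{r+1}$ arcs.

Paths from $s$ in $G$ correspond bijectively to paths from $\{s\}$ in the stack graph, and we identify them. Since $m_t^-=m_{t^-}$, **every path from $\{s\}$ to $m$ passes through $m^-$.**

**Flows.** A *flow* is a nonnegative vector $x$ on the arcs of the stack graph that sends one unit out of $\{s\}$ and is conserved at all stacks of times $1,\dots,H-1$. Write $x(m)$ for the amount entering $m$, with $x(\{s\})=1$.

Every random trajectory has a flow, whose entry at $e$ is the probability of using $e$. Conversely, a flow $x$ defines a random trajectory $P_x$: start at $\{s\}$, and leave each stack $m$ along the arc $e$ with probability $x_e/x(m)$. By induction on time, $P_x$ visits $m$ with probability $x(m)$ and has flow $x$. This is the standard correspondence between Markov policies and occupancy measures [P].

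## 3. A linear upper bound on the reward

**Lemma 4.** *Given a flow $x$, one can sample with $n^{O(r)}$ operations a vector $\ell\ge0$ on the arcs of the stack graph such that:*

**(a)** *for every outcome, $\ell\cdot z\ge\mathbb E f(Q)$ whenever $Q$ is a random trajectory whose flow $z$ has support contained in that of $x$;*

**(b)** *$\mathbb E[\ell\cdot x]\le c\,\mathbb E f(P_x)$.*

*Proof.* Discard all arcs and nodes without flow, and set $\ell=0$ on these arcs. We give each remaining stack a sample history.

The walk $P_x$ begins with given arcs $e_1,\dots,e_t$, through stacks $m_0,\dots,m_t=m$, with probability
$$\prod_{i=1}^t\frac{x_{e_i}}{x(m_{i-1})}=x(m)\prod_{i=1}^t\frac{x_{e_i}}{x(m_i)}.$$
So, conditioned on visiting $m$, its history is distributed as the *backward walk* from $m$, which repeatedly picks an entering arc with probability proportional to its flow. This walk must reach $m^-$, and from there it continues as a backward walk from $m^-$.

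We may therefore reuse samples. Put $R_{\{s\}}=(s)$. For each other stack $m$, in order of time, walk backward from $m$ to $m^-$ with fresh randomness. Append the resulting segment to $R_{m^-}$ to obtain a path $R_m$. Then $R_m$ contains both $R_{m^-}$ and the top of $m$. By induction, it is distributed as the history of $P_x$ conditioned on visiting $m$. Define
$$\boxed{\ \ell_e=f(R_m)-f(R_{m^-})\quad\text{for every arc $e$ entering $m$.}\ }\tag{2}$$
Monotonicity gives $\ell\ge0$.

*(a)* Fix the samples. Consider a trajectory $Q$ in the support of $x$, with arcs $e_1,\dots,e_H$ and stacks $m_0,\dots,m_H$. Put $U_t=R_{m_0}\cup\dots\cup R_{m_t}$. Since $m_t^-$ is an earlier stack of $Q$, we have $R_{m_t^-}\subseteq U_{t-1}\cap R_{m_t}$. Submodularity and monotonicity give
$$f(U_t)-f(U_{t-1})\le f(R_{m_t})-f(U_{t-1}\cap R_{m_t})\le\ell_{e_t}.$$
Sum over $t$. Since $Q\subseteq U_H$ and $f(U_0)=0$, we obtain $f(Q)\le\sum_t\ell_{e_t}$. Taking the expectation over a random $Q$ proves (a).

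*(b)* Draw $P_x=(v_0,\dots,v_H)$ independently of the samples, and let $m_0,\dots,m_H$ be its stacks. Then $R_{m_t}$ has the same distribution as $(v_0,\dots,v_t)$. Put $F_t=\mathbb E f(\{v_0,\dots,v_t\})$, so that $0=F_0\le F_1\le\dots\le F_H$. By property 2 of the tree,
$$\mathbb E[\ell\cdot x]=\sum_{t=1}^H\mathbb E\bigl[f(R_{m_t})-f(R_{m_{t^-}})\bigr]=\sum_{t=1}^H(F_t-F_{t^-})=\sum_{t=1}^H\ \sum_{i\in(t^-,t]}(F_i-F_{i-1})\le cF_H.\qquad∎$$

## 4. Finding a good flow

Let $z$ be the unknown flow of an optimal solution. By Lemma 4, it suffices to find a feasible flow $x$ for which $\ell\cdot x$ is comparable to $\ell\cdot z$. The vector $\ell$ depends on $x$, so we treat it as the reply of an adversary.

**Lemma 5.** *Let $X\subseteq\mathbb R^N_{\ge0}$ be a nonempty polytope on which no coordinate vanishes identically. There is a procedure that runs for $T=5(N+1)^6$ rounds and maximizes $N+T$ linear functions over $X$. In each round it proposes a strictly positive point $\bar x\in X$ and receives an arbitrary reply $\ell\ge0$. For every $z\in X$, some round satisfies $\ell\cdot z\le6\,\ell\cdot\bar x$.*

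The idea is that of the perceptron [N]: a reply that violates the inequality points towards $z$. A step in that direction may leave $X$, so an auxiliary point $q$ takes the step, and a point $x\in X$ follows $q$ by Frank–Wolfe steps [FW]. Related methods appear in projection-free online learning [HK, Ga, WGKT].

*Proof.* For each coordinate, find a point of $X$ maximizing it, and let $a\in X$ be the average of these $N$ points. Then $a>0$, and $x\le Na$ for all $x\in X$. Divide the $i$th coordinate of points by $a_i$ and multiply that of replies by $a_i$. This preserves their inner products, so we may assume
$$\mathbf 1\in X\subseteq[0,N]^N.$$

Put $M=N+1$ and $\eta=1/(5M^3)$. Start with $x=q=\mathbf 1$, and in each round do the following.

1. Propose $\bar x=(x+\mathbf 1)/2$ and receive $\ell$.
2. Let $g$ be $\ell/(\ell\cdot(x+\mathbf 1))$, with each entry rounded up to a multiple of $M^{-2}$. If $\ell=0$, let $g=0$.
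3. Put $u=q-x$, and find $y\in X$ maximizing $u\cdot y$.
4. Replace $(q,x)$ by $(1-\eta)\,(q,x)+\eta\,(x+g,\ y)$.

The rounding in step 2 only serves to keep the numbers short. We always have $0\le g\le\mathbf 1$ and $g\cdot(x+\mathbf 1)\le1+NM/M^2\le2$. By convexity, $x\in X$ and $q\in[0,M]^N$ throughout.

Fix $z\in X$ and suppose that $\ell\cdot z>6\,\ell\cdot\bar x$ in every round. Then $g\cdot z>3$ in every round. Consider the potential
$$D=\|q-z\|^2+\|q-x\|^2,$$
which is initially less than $M^3$. A round adds $\eta(g-u)$ to $q$ and $\eta(y-x)$ to $x$. It therefore changes $D$ by $2\eta\alpha+\eta^2\beta$, where
$$\alpha=(q-z)\cdot(g-u)+u\cdot\bigl((g-u)-(y-x)\bigr),\qquad \beta=\|g-u\|^2+\|(g-u)-(y-x)\|^2.$$

The entries of $g-u=x+g-q$ and of $y-x$ lie in $[-M,M]$, so $\beta\le5M^3=1/\eta$. Substituting $q-z=u+x-z$ gives
$$\alpha=2u\cdot(g-u)+g\cdot(x-z)+u\cdot(z-y).$$
The first term equals $\frac12\|g\|^2-2\|u-g/2\|^2$, which is at most $g\cdot\mathbf 1$. The last term is at most $0$ by the choice of $y$. Hence
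$$\alpha\le g\cdot(x+\mathbf 1)-g\cdot z\le2-3=-1.$$
So $D$ falls by at least $\eta$ per round. After $T=M^3/\eta$ rounds it is negative, a contradiction. ∎

**Proposition 6.** *Let $X$ be a nonempty polytope of flows, given by a linear optimization oracle whose answers have at most $B$ bits. In time $(n^rB)^{O(1)}$, and with $n^{O(r)}$ oracle calls on objectives of $(n^rB)^{O(1)}$ bits, one can compute $\bar x\in X$ such that, with probability at least $1-2^{-n}$,*
$$\mathbb E f(P_{\bar x})\ge\frac{\mathbb E f(Q)}{12c}\qquad\text{for every random trajectory $Q$ whose flow lies in $X$.}$$

*Proof.* Use the oracle to find and drop the coordinates that vanish on all of $X$. At most $n^{r+1}$ remain. Run the procedure of Lemma 5. For each proposal $\bar x$, draw $k=n+\lceil\log T\rceil$ independent samples from Lemma 4 and reply with one that minimizes $\ell\cdot\bar x$. Call this minimum the *score* of the round. Output the proposal with the highest score.

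Let $Q$ have flow $z\in X$. Proposals are positive on all remaining coordinates, so Lemma 4(a) gives $\ell\cdot z\ge\mathbb E f(Q)$ in every round. By Lemma 5, the highest score is at least $\mathbb E f(Q)/6$.

On the other hand, by Lemma 4(b) and Markov's inequality, the score of a round exceeds $2c\,\mathbb E f(P_{\bar x})$ with probability at most $2^{-k}$, whatever happened earlier. With probability at least $1-T2^{-k}\ge1-2^{-n}$, this occurs in no round. The output then satisfies $2c\,\mathbb E f(P_{\bar x})\ge\mathbb E f(Q)/6$, as claimed.

It remains to bound the sizes of the numbers. After $j$ rounds, $x$ and $q$ are linear combinations of $\mathbf 1$ and the earlier vectors $y$ and $g$, with coefficients in $[0,1]$ that are integer multiples of $\eta^j$. Each $y$ is an oracle answer rescaled by $a$, and the entries of each $g$ are multiples of $M^{-2}$ in $[0,1]$. Thus all proposals and oracle objectives have $(n^rB)^{O(1)}$ bits, independently of $f$. Values of $f$ are used only to form and compare the products $\ell\cdot\bar x$ and to compute $g$. Each such computation involves $O(N)$ values of $f$ and takes $(n^rB)^{O(1)}$ word operations. ∎

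## 5. Proofs of the theorems

### Proof of Theorem 1

Let $X$ be the polytope of flows satisfying
$$x_e=p(v,v')\,x(m)$$
whenever $e$ leads from a stack $m$ whose top is a chance vertex $v$ to a stack with top $v'$.

The flow of every policy lies in $X$, because the step from a chance vertex follows $p$ regardless of the history. Conversely, for $x\in X$ the walk $P_x$ follows $p$ at chance vertices. It is therefore the trajectory of this policy:

> At a decision vertex, with current stack $m$, take the outgoing arc $e$ with probability $x_e/x(m)$.

Stacks with $x(m)=0$ are never reached. Each decision depends only on the stack, which holds at most $r$ vertices besides the fixed vertex $s$.

Thus $X$ is exactly the set of flows of policies. Maximizing $u\cdot x$ over $X$ means solving an ordinary MDP on the stack graph with additive arc rewards $u_e$, which backward induction does. Set $J(m)=0$ at time $H$. At earlier stacks, let $J(m)$ be the maximum (at decision vertices) or the $p$-average (at chance vertices) of $u_e+J(m')$ over the arcs $e=(m,m')$.

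The maximizing arcs form an optimal deterministic policy, and a forward pass computes its flow. The entries of this flow lie in $[0,1]$. The product of the denominators of all transition probabilities in $G$ is a common denominator for them. So we have a polynomial-time oracle with $B=n^{O(r)}\langle p\rangle$.

Apply Proposition 6, with $Q$ the trajectory of an optimal policy, and output the policy of $\bar x$. ∎

### Proof of Theorem 2

Build a layered graph with $H=n$ and $O(n^2)$ vertices. Let $V_0=\{s\}$ and $V_n=\{s'\}$, and let every other layer be a copy of the original vertex set. Join a copy of $v$ to a copy of $v'$ in the next layer whenever $v'$ is reachable from $v$, including when $v'=v$. Give this arc the length of a shortest $v$–$v'$ path. The reward of a set of copies is that of the corresponding original vertices.

Every trajectory expands into an $s$–$s'$ walk with the same length and at least the same reward. Conversely, list the vertices of an optimal walk in order of first visit, and pad the list with copies of $s'$. This gives a trajectory $Q$ of reward $\mathrm{OPT}$ and length at most $C$.

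Let $X$ be the polytope of flows with $\sum_e w_ex_e\le C$, where $w_e$ is the length of the layered arc underlying $e$. It contains the flow of $Q$. No trajectory is longer than $n^2\max w$, so we may cap $C$ at that value. Then $X$ is described by a linear system of size $n^{O(r)}\langle w\rangle^{O(1)}$.

Over an explicitly described nonempty rational polytope, an optimal vertex for a rational linear objective can be found in polynomial time, and every vertex has size polynomial in that of the description [GLS]. This supplies the oracle for Proposition 6.

Compute $\bar x$, sample $P_{\bar x}$, and expand it into a walk $W$. Since $\bar x$ always lies in $X$ and $P_{\bar x}$ has flow $\bar x$, we have $\mathbb E\,w(W)\le C$. Proposition 6 succeeds with probability at least $1/2$, so $\mathbb E f(W)\ge\mathrm{OPT}/(24c)$. ∎
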